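\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Cee{\mathbb{C}}
\def\Zee{\mathbb{Z}}
\def\Ar{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\mf{\mathfrak}
\def\spz{\rightsquigarrow}
\def\Bun{\operatorname{Bun}}
\def\tr{\operatorname{tr}}
\def\hgt{\operatorname{ht}}

\title{A Pointwise Converse to a Theorem of Atiyah and Bott}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

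\section*{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g\ge 1$, with
canonical bundle $K$, and let $G$ be a connected semisimple group. The stack
$\Bun_G$ of principal $G$-bundles on $C$ has one component $\Bun_G^c$ for each
topological type $c\in\pi_1(G)$. To a bundle $\xi$ is attached its
Harder--Narasimhan type, or Atiyah--Bott point, $\mu(\xi)$. This is a dominant
rational coweight, and the bundles of type $\mu$ form a stratum $\cC_\mu$ of
$\Bun_G^c$. We write $\mu\le\mu'$ if $\mu'-\mu$ is a nonnegative combination
of simple coroots.

Atiyah and Bott \cite{AB} proved that the type can only increase under
specialization. Friedman and Morgan \cite{FM} proved a converse for strata:
if $\mu\le\mu'$, then $\cC_\mu$ is joined to $\cC_{\mu'}$ by a chain of strata
in which the closure of each meets the next. In genus one they showed that the
closure of $\cC_\mu$ contains $\cC_{\mu'}$, and they gave a counterexample to
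this in every higher genus. Schieder \cite{Sch1} later described the closure
of a stratum by means of parabolic reductions.

In these results the bundle that degenerates is free to move in its stratum.
We are concerned with the finer problem in which it is held fixed. Say that
$\xi$ {\sl specializes\/} to $\xi'$, and write $\xi\spz\xi'$, if some family
of bundles, parametrized by a smooth connected curve, has one member
isomorphic to $\xi'$ and all the others isomorphic to $\xi$. To describe this
relation is to describe the closure of a single point of $\Bun_G$. On the
projective line each stratum is a point, and the relation is the order on
types \cite{Ra}. In higher genus the problem is delicate even for the trivial
bundle of rank two. Beauville \cite{Be} found its limits on general curves and
on hyperelliptic curves, and showed that further limits occur on other curves.

Our first theorem says that, up to a bounded error, the order on types governs
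the specializations of individual bundles. Let $\rho^\vee$ be half the sum of
the positive coroots.

\begin{thmA}
Let $\xi$ and $\xi'$ be any two $G$-bundles of the same topological type. If
$$\mu(\xi')\ \ge\ \mu(\xi)+(5g+2)\rho^\vee,$$
then $\xi$ specializes to $\xi'$.
\end{thmA}

No generality is assumed of the curve or of either bundle, and the margin does
not depend on $\xi$. Its linear growth in $g$ is necessary. The theorem places
a strong restriction on the topology of $\Bun_G$.

\begin{maincor}
Suppose that $G$ is simple. Then the closure of every point of $\Bun_G^c$
contains all but finitely many strata. Every open substack of $\Bun_G^c$,
other than $\Bun_G^c$ itself, is of finite type.
\end{maincor}

Thus the boundedness of semistable bundles is shared by every open condition
that excludes at least one bundle of the given topological type. In the
language of \cite{AB}, the closure of any one orbit of the complex gauge group
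contains all but finitely many of the Yang--Mills strata.

For most bundles we can describe the closure exactly. A bundle is {\sl very
stable\/} if it has no nonzero nilpotent Higgs field. For $g\ge2$ such bundles
are dense in $\Bun_G$ \cite{La,Gi}. Call $\xi$ and $\xi'$ {\sl inseparable\/}
if $(\xi,\xi')$ lies in the closure of the diagonal of $\Bun_G$.

\begin{thmB}
Let $\xi$ be very stable and let $\xi'$ be arbitrary. The following are
equivalent.
\begin{enumerate}
\item[\rm(i)] $\xi$ specializes to $\xi'$.
\item[\rm(ii)] $\xi$ and $\xi'$ are inseparable.
\item[\rm(iii)] There are opposite parabolic subgroups $P^-=LU^-$ and $P=LU$,
a reduction of $\xi$ to $P^-$, and a reduction of $\xi'$ to $P$, such that the
$L$-bundle of the second is obtained from that of the first by elementary
modifications along coroots of $U$.
\end{enumerate}
\end{thmB}

For $G=SL(n)$ it follows that the specializations of a very stable bundle $E$
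are exactly the limits of the bundles $A\oplus E/A$, where $A$ runs over the
subbundles of $E$.

The third theorem is numerical. Let $P=LU$ be the parabolic subgroup attached
to a type $\mu$, and put
$$\sigma(\mu)=\min_{\mf n}\frac{\tr(\mu\,|\,\mf n)}{\dim\mf n},$$
where $\mf n$ runs over the nonzero ideals of the Lie algebra of $P$, on which
$\mu$ acts by the adjoint action.

\begin{thmC}
Suppose that $g\ge2$, and let $\cC_\mu$ be a stratum of $\Bun_G^c$. Consider
the following statements.
\begin{enumerate}
\item[\rm(a)] For a general pair $(\xi,\eta)$, with $\xi\in\Bun_G^c$ and $\eta$
an $L$-bundle of type $\mu$, there is a reduction of $\xi$ to $P^-$ whose
$L$-bundle is $\eta$.
\item[\rm(b)] Every very stable bundle in $\Bun_G^c$ specializes to every
bundle in $\cC_\mu$.
\end{enumerate}
If $\sigma(\mu)\ge g+3$, then both are true. If $\sigma(\mu)<g-1$, then
{\rm(a)} is false, and so is {\rm(b)} provided that either $P$ is a Borel
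subgroup, or $G$ is simple and $P$ is maximal.
\end{thmC}

The undecided interval has length four, whatever the group and the genus. We
do not locate the threshold inside it, and for the remaining parabolic
subgroups we do not know whether (b) forces $\sigma(\mu)\ge g-1$. Statement (a)
is the analogue in higher genus of the parabolic construction of \cite{FMII},
which obtains the moduli space over an elliptic curve from the deformations of
one unstable bundle and which was the motivation for \cite{FM}. It differs from
the existence problems for reductions treated in \cite{RT,Ho} in that the
$L$-bundle is prescribed.

Several of our tools have earlier sources. Proposition~\ref{hecke} is in
substance \cite[Theorem 5.1.1 and Remark 5.3.2]{FM}, and is a form of the
density of $\Bun_P$ in Drinfeld's compactification \cite{BG}. The data in
Theorem B(iii) describe the points of Drinfeld's compactification of the
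diagonal, as stratified by Schieder \cite{Sch2}. The equivalence of (ii) and
(iii), which holds for all bundles, should be credited to that theory; see
also \cite{Zh} for vector bundles. We include a direct proof. The two families
in Proposition~\ref{flip} are a cocycle form of the interpolation of Drinfeld
and Gaitsgory \cite{DG}. What Theorem B adds is that one of the two families
can be made constant whenever $\xi$ is very stable.

Section 1 fixes notation and recalls what we need about the strata. Section 2
gives two ways of degenerating a bundle by elementary modifications, and
Section 3 deduces Theorem A from them. Theorem B is proved in Section 4. In
Section 5 we prove a vanishing theorem for the Higgs fields of a general
bundle with parabolic structure group, and derive Theorem C.

\section{Preliminaries}

\subsection{Basic notation}

Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $W$ be
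the Weyl group, $\Delta$ the set of simple roots, $\varpi_\alpha$ the
fundamental weights, and $\Lambda\subseteq X_*(T)$ the coroot lattice. We use
the order $\le$ on all of $X_*(T)\otimes\Ar$, and the analogous order on
roots. The height of a root $\beta$ is $\hgt\beta=\beta(\rho^\vee)$. Each root
$\beta$ determines a homomorphism $SL(2)\to G$, under which the upper and
lower unipotent matrices give the root subgroups $x_{\pm\beta}\colon\Cee\to
U_{\pm\beta}$. Lie algebras are denoted by gothic letters, and ``simple''
means that $\mf g$ is simple.

A standard parabolic subgroup is written $P=LU$, with $T\subseteq L$, and its
opposite is $P^-=LU^-$. We allow $P=G$. A bundle $\cP$ with group $P$ or $P^-$
has an associated $L$-bundle, which we call its {\sl Levi bundle}.

If $\cP$ is an $H$-bundle and $V$ is an $H$-module, $V_\cP$ is the associated
vector bundle. If $H\subseteq G$, then $\cP_G$ is the induced $G$-bundle. A
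{\sl frame\/} is a local section of a principal bundle. Bundles with connected
reductive group have frames over the generic point of $C$, and a reduction to
a parabolic subgroup over the generic point extends uniquely over $C$.

A $T$-bundle $\tau$, and so also a $B$-bundle, has a degree in $X_*(T)$. Its
class modulo $\Lambda$ is the topological type of $\tau_G$. For $\theta\in
X_*(T)$ and a divisor $D$, we write $\tau(\theta D)$ for the twist of $\tau$
by the $T$-bundle induced from $\cO(D)$ through $\theta$.

The stacks $\Bun_H$ are smooth. For $H\subseteq H'$, the morphism
$\Bun_H\to\Bun_{H'}$ is smooth at $\cP$ if and only if
\begin{equation}\label{smooth}
H^1(C;(\mf h'/\mf h)_\cP)=0 .
\end{equation}

By selecting curves in a smooth chart, one sees that $\xi\spz\xi'$ if and only
if $\xi'$ lies in the closure $\overline{\{\xi\}}$. So the relation is
transitive, and it is a closed condition on $\xi'$. A bundle with a reduction
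to a parabolic subgroup specializes to the $G$-bundle induced from the Levi
bundle: conjugate the transition functions by a one-parameter subgroup that
contracts the unipotent radical.

\subsection{The strata}

We use the following facts; see \cite{AB} and \cite[Theorem 2.3.3]{Sch1}. The
types occurring in $\Bun_G^c$ form a discrete set. Given a type $\mu$, let $P$
be the standard parabolic subgroup whose Levi subgroup $L$ is the centralizer
of $\mu$. Then $\mu$ and $c$ determine a component $\Bun_L^\mu$ of $\Bun_L$
\cite[Lemma 2.1.2]{FM}. Its preimages $\Bun_P^\mu$ and $\Bun_{P^-}^\mu$ are
irreducible and smooth over it. The stratum $\cC_\mu$ is of finite type, and
is isomorphic to the open substack of $\Bun_P^\mu$ where the Levi bundle is
semistable. By Riemann--Roch, its dimension as a stack is
\begin{equation}\label{dim}
\dim\cC_\mu=(g-1)\dim\mf p-\tr(\mu\,|\,\mf p).
\end{equation}
Finally, every reduction of $\xi$ to $B$ has degree at most $\mu(\xi)$. Some
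reduction comes close to this bound:

\begin{lemma}\label{borel}
A bundle $\xi$ of type $\mu$ has a reduction to $B$ whose degree $\nu$
satisfies $\alpha(\nu)\ge-g$ for all $\alpha\in\Delta$, and
$\mu-g\rho^\vee\le\nu\le\mu$.
\end{lemma}

\begin{proof}
Let $I=\{\alpha\in\Delta:\alpha(\mu)>0\}$. Refine the Harder--Narasimhan
reduction to a $B$-reduction, of degree $\nu_0$. Then
$\varpi_\alpha(\nu_0)=\varpi_\alpha(\mu)$ for $\alpha\in I$. Among the finitely
many degrees $\nu\ge\nu_0$ of $B$-reductions, take a maximal one.

Fix $\alpha\in\Delta$, and enlarge the structure group to the subgroup
generated by $B$ and $U_{-\alpha}$. The $B$-reductions of the enlarged bundle
are the sections of a ruled surface. Their degrees $\nu'$ lie in
$\nu+\Zee\alpha^\vee$, and the self-intersection of the section is
$-\alpha(\nu')$. By Nagata's theorem \cite{Na}, some section has
self-intersection at most $g$. Maximality therefore gives $\alpha(\nu)\ge-g$.

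Now $y=\nu+g\rho^\vee-\mu$ satisfies $\varpi_\alpha(y)\ge0$ for $\alpha\in I$
and $\alpha(y)\ge0$ for $\alpha\in\Delta-I$. These conditions imply $y\ge0$,
by the minimum principle \cite[Lemma 3.2.4]{FM}.
\end{proof}

\section{Elementary modifications}

\subsection{Modifying the Levi bundle}

Fix $P=LU$. For $x\in C$, let $z$ denote a local coordinate at $x$.

\begin{defn}
An $L$-bundle $\eta'$ is an {\sl elementary modification\/} of $\eta$ along
$\theta\in X_*(T)$ if, for some $x$, the two are identified over $C-\{x\}$ in
such a way that $e=e'z^\theta$ for suitable frames $e$ of $\eta$ and $e'$ of
$\eta'$ over the formal disk at $x$. We write $\eta\le\eta'$ if $\eta'$ is
obtained from $\eta$, up to isomorphism, by a finite (possibly empty) sequence
of elementary modifications along coroots $\beta^\vee$ with $\beta$ a root of
$U$.
\end{defn}

By formal gluing \cite{BL}, a bundle on $C-\{x\}$ together with a frame over
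the punctured formal disk defines a bundle on $C$, and this works in families.
In particular, a modification along $\theta_1+\theta_2$ is the composite of
one along $\theta_1$ and one along $\theta_2$. When $P=B$, the modification of
$\tau$ along $\theta$ at $x$ is $\tau(\theta x)$.

Let $\cE_P(\eta)\subseteq\Bun_G$ be the closure of the set of bundles $\cP_G$,
where $\cP$ is a $P$-bundle with Levi bundle $\eta$. Define $\cE_{P^-}(\eta)$
in the same way.

\begin{proposition}\label{hecke}
If $\eta\le\eta'$, then $\cE_P(\eta')\subseteq\cE_P(\eta)$ and
$\cE_{P^-}(\eta)\subseteq\cE_{P^-}(\eta')$.
\end{proposition}

\begin{proof}
The second inclusion is the first with $P$ and $P^-$ interchanged. For the
first, we may assume that there is a single modification
$e=e'z^{\beta^\vee}$, at a point $x$. Let $\cP'$ be a $P$-bundle with Levi
bundle $\eta'$, and lift $e'$ to a frame $f$ of $\cP'$. For $t\in\Cee$, let
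$\xi_t$ be the $G$-bundle which agrees with $\cP'_G$ away from $x$ and has
$f\,x_{-\beta}(t/z)$ as a frame at $x$. Then $\xi_0=\cP'_G$. For $t\ne0$ we
have, in the $SL(2)$ attached to $\beta$,
$$\begin{pmatrix}1&0\\ t/z&1\end{pmatrix}
=\begin{pmatrix}z&1/t\\0&1/z\end{pmatrix}
\begin{pmatrix}0&-1/t\\ t&z\end{pmatrix}.$$
The last factor is regular at $x$. The one before it gives an element $b$ of
$P(\Cee((z)))$ whose image in $L(\Cee((z)))$ is $z^{\beta^\vee}$. Hence $fb$
is also a frame of $\xi_t$ at $x$, and it extends $\cP'|_{C-\{x\}}$ to a
$P$-reduction of $\xi_t$ with Levi bundle $\eta$.
\end{proof}

\subsection{Modifying a split bundle}

For the trivial $SL(2)$-bundle, the next lemma is contained in
\cite[Proposition 1]{Be}.

\begin{lemma}\label{split}
Let $\tau$ be a $T$-bundle, $\beta$ a root, and $m\ge g$ an integer with
$\beta(\deg\tau)+m\ge g+1$. Then $\tau_G\spz\tau(\beta^\vee D)_G$ for every
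effective divisor $D$ of degree $m$.
\end{lemma}

\begin{proof}
The conclusion is a closed condition on $D$, so we may take $D$ general. Let
$\cL=(\mf g_\beta)_\tau$. Since $m\ge g$, the bundle $\cL(D)$ is a general line
bundle of its degree. This degree is at least $g+1$, so $\cL(D)$ has no base
points. Hence $\cL$ has a rational section $f$ whose divisor of poles is
exactly $D$.

Over the complement of $D$, apply the automorphism $\exp f$ of $\tau_G$ to the
evident reduction to $TU_{-\beta}$. The result is a new reduction to this
group, whose $T$-bundle is still $\tau$. Near a point of $D$, choose a frame
$e$ of $\tau$ and regard $f$ as a function. The new reduction contains
$e\,x_\beta(f)$, and
$$\begin{pmatrix}1&f\\0&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&1/f\end{pmatrix}
\begin{pmatrix}1/f&0\\1&f\end{pmatrix}.$$
The first factor on the right is regular. The second lies in $TU_{-\beta}$ and
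has image $\beta^\vee(1/f)$ in $T$. So the new reduction extends over $C$, with
$T$-bundle $\tau(\beta^\vee D)$. Contracting $U_{-\beta}$ gives the
specialization.
\end{proof}

\section{Proof of the pointwise converse}

\subsection{Specialization to split bundles}

\begin{proposition}\label{allsplit}
Suppose that $\xi$ has a $B$-reduction of degree $\nu$, with
$\alpha(\nu)\ge-g$ for all $\alpha\in\Delta$. Then $\xi\spz\tau_G$ for every
$T$-bundle $\tau$ of degree $\nu+(4g+2)\rho^\vee$.
\end{proposition}

\begin{proof}
Let $\tau_0$ be the $T$-bundle of the reduction, so that $\xi\spz(\tau_0)_G$.
Choose a reduced expression $s_{\alpha_1}\cdots s_{\alpha_N}$ for the longest
element of $W$. Put $w_j=s_{\alpha_1}\cdots s_{\alpha_j}$ and
$\beta_j=w_{j-1}\alpha_j$. The $\beta_j$ are the positive roots, and
$\sum_{i<j}\beta_i^\vee=\rho^\vee-w_{j-1}\rho^\vee$. Therefore
$$\beta_j\Bigl(\sum_{i<j}\beta_i^\vee\Bigr)=\hgt\beta_j-1 .$$
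Let $m=2g+1$. Choose any effective divisors $D_1,\dots,D_N$ of degree $m$, and
set $\tau_j=\tau_{j-1}(\beta_j^\vee D_j)$. Then
$$\beta_j(\deg\tau_{j-1})+m\ \ge\ -g\hgt\beta_j+m(\hgt\beta_j-1)+m
\ =\ (g+1)\hgt\beta_j .$$
So Lemma~\ref{split} applies at every step, and $\xi\spz(\tau_N)_G$. The degree
of $\tau_N$ is $\nu+2m\rho^\vee$. Every line bundle of degree $m$ has the form
$\cO(D)$ with $D$ effective, and $\operatorname{Pic}^0(C)\otimes\Lambda\to
\operatorname{Pic}^0(C)\otimes X_*(T)$ is surjective. Hence every $T$-bundle of
this degree occurs as $\tau_N$.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Apply Lemma~\ref{borel} to $\xi$ and to $\xi'$. Call the resulting degrees
$\nu$ and $\nu'$, and let $\tau'$ be the $T$-bundle of the second reduction.
Put $\nu_1=\nu+(4g+2)\rho^\vee$. Then
$$\nu'\ \ge\ \mu(\xi')-g\rho^\vee\ \ge\ \mu(\xi)+(4g+2)\rho^\vee\ \ge\ \nu_1 .$$
The topological types agree and $2\rho^\vee\in\Lambda$, so
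$\nu'-\nu_1\in\Lambda$. It is thus a sum of simple coroots. Pick $x\in C$ and
let $\tau=\tau'((\nu_1-\nu')x)$. Then $\tau$ has degree $\nu_1$ and
$\tau\le\tau'$. By Proposition~\ref{hecke},
$$\xi'\in\cE_B(\tau')\subseteq\cE_B(\tau).$$
Every positive root $\beta$ has $\beta(\nu_1)\ge3g+2>2g-2$, so that
$H^1(C;(\mf g_\beta)_\tau)=0$. The only $B$-bundle with $T$-bundle $\tau$ is
therefore the split one, and $\cE_B(\tau)$ is the closure of the single point
$\tau_G$. Together with Proposition~\ref{allsplit}, this gives
$\xi\spz\tau_G\spz\xi'$. \qed

\subsection{Open and closed substacks}

\begin{corollary}
Suppose that $G$ is simple.
\begin{enumerate}
\item[\rm(i)] The closure of a point of $\Bun_G^c$ contains all but finitely
many strata. In particular, any finite set of bundles in $\Bun_G^c$ has a
common specialization.
\item[\rm(ii)] Every open substack of $\Bun_G^c$ other than $\Bun_G^c$ is of
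finite type.
\item[\rm(iii)] Every closed substack of $\Bun_G^c$ has finitely many
irreducible components.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\cC_{\mu'}$ is not contained in $\overline{\{\xi\}}$, then by Theorem A
there is an $\alpha$ with
$\varpi_\alpha(\mu')<\varpi_\alpha(\mu(\xi)+(5g+2)\rho^\vee)$. As $G$ is
simple, $\varpi_\alpha$ is a combination of the simple roots with all
coefficients strictly positive. As $\mu'$ is dominant, it lies in a bounded
set, and (i) follows. An open substack that omits $\xi$ is disjoint from
$\overline{\{\xi\}}$, so it meets only finitely many strata. This proves (ii).
If $Z$ is closed and $\xi\in Z$, then $Z-\overline{\{\xi\}}$ is of finite type
by (ii), which proves (iii).
\end{proof}

\begin{remark}\label{sharp}
The closure of a point $\xi$ has dimension $-\dim\operatorname{Aut}\xi\le0$.
By (\ref{dim}), it can contain $\cC_{\mu'}$ only if
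$\sum_{\beta>0}\beta(\mu')\ge(g-1)\dim B$. Taking $\xi$ semistable, we see that
for every nontrivial $G$ the margin in Theorem A must grow linearly with $g$.
We make no claim that the coefficient $5$ is optimal.
\end{remark}

\section{The closure of a very stable bundle}

Say that $\xi$ is {\sl linked\/} to $\xi'$ if condition (iii) of Theorem B
holds. That is, for some standard $P$ there are a $P^-$-reduction of $\xi$ and
a $P$-reduction of $\xi'$ whose Levi bundles $\eta$ and $\eta'$ satisfy
$\eta\le\eta'$.

\subsection{From families to reductions}

\begin{proposition}\label{link}
Suppose that $\xi$ and $\xi'$ are inseparable.
\begin{enumerate}
\item[\rm(i)] $\xi$ is linked to $\xi'$.
\item[\rm(ii)] If $\xi'=\tau_G$ for a $T$-bundle $\tau$, then $\xi$ has a
$B^-$-reduction whose $T$-bundle $\tau_0$ satisfies $\tau_0\le w\tau$ for some
$w\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
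The diagonal of $\Bun_G$ is of finite type. So there are a smooth affine curve
$S$ with a point $0$, families $\Xi$ and $\Xi'$ on $C\times S$ with fibers
$\xi$ and $\xi'$ at $0$, and an isomorphism $\gamma\colon\Xi\to\Xi'$ over
$S-\{0\}$. We may assume that $0$ is cut out by a function $t$.

We first change the group. Choose a central extension $\widehat G$ of $G$ by a
torus $Z$ such that the derived group of $\widehat G$ is simply connected. The
map $\Bun_{\widehat G}\to\Bun_G$ is smooth and surjective, so both families
lift after $S$ is replaced by an \'etale neighborhood of $0$. Over $S-\{0\}$
the two lifts differ by a $Z$-bundle. This extends over the smooth surface
$C\times S$, and after twisting one lift by it we can lift $\gamma$ too. The
conclusions for $\widehat G$ imply those for $G$. For the rest of this proof
we therefore let $G$ be reductive with simply connected derived group. Then a
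cocharacter $\theta$ with $\chi(\theta)\ge0$ for all dominant weights $\chi$
is a sum of simple coroots.

Let $F=\Cee(C)$. Both families are trivial over $F[[t]]$. By the Cartan
decomposition, they have frames $e$ and $e'$ over $F[[t]]$ with
$\gamma(e)=e't^{-\lambda}$ for a dominant cocharacter $\lambda$. Let $P=LU$ be
the standard parabolic subgroup with $L$ the centralizer of $\lambda$. The
values $e_0$ and $e'_0$ at $t=0$ define a $P^-$-reduction of $\xi$ and a
$P$-reduction of $\xi'$. Let $\eta$ and $\eta'$ be their Levi bundles, and let
$\delta\colon\eta\to\eta'$ be the isomorphism over $F$ that takes $e_0$ to
$e_0'$.

Let $V$ be the irreducible representation with highest weight $\chi$. Let
$V^0$ be the subspace on which $\lambda$ has its largest weight
$\chi(\lambda)$, and let $\pi\colon V\to V^0$ be the $L$-equivariant
projection. Then $V^0$ is a $P$-submodule, and by means of $\pi$ a quotient
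$P^-$-module, with the unipotent radical acting trivially in each case. The map
$t^{\chi(\lambda)}\gamma\colon V_\Xi\to V_{\Xi'}$ is regular away from
$C\times\{0\}$ and at the generic point of this divisor, hence everywhere. Its
restriction $\varphi_\chi\colon V_\xi\to V_{\xi'}$ is given by $\pi$ in the
frames $e_0$ and $e'_0$. So it factors as
$$V_\xi\longrightarrow V^0_\eta\xrightarrow{\ \delta\ }V^0_{\eta'}
\longrightarrow V_{\xi'} .$$
The first arrow is a surjection of vector bundles and the last is the
inclusion of a subbundle. Hence the middle arrow is regular on all of $C$.

Let $x$ be one of the finitely many points where $\delta$ is not an
isomorphism. By the Cartan decomposition for $L$, near $x$ it is an elementary
modification along some $\theta$ that is antidominant for $L$. Since $\chi$ is
a weight of $V^0$, regularity gives $\chi(\theta)\ge0$. This holds for all
$\chi$, so $\theta$ is a sum of positive coroots. We claim that it is a sum of
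coroots of $U$ (compare \cite{Wa}). Take an expression with the fewest terms.
No two terms add up to a coroot, so any two have nonnegative inner product.
Every term then has positive inner product with $\theta$, and so cannot be a
positive coroot of $L$. This proves the claim. Thus $\eta\le\eta'$, which is
(i).

For (ii), let $f$ be a frame of $\tau$ over $F$ and write $e'_0=fa$ with $a\in
G(F)$. Let $N^-$ be the unipotent radical of $B^-$. The left translates of
$N^-B$ by $W$ cover $G$. After replacing $\tau$ by some $w\tau$, we may thus
assume that $a=nlu$ with $n\in N^-(F)$, $l\in L(F)$ and $u\in U(F)$. Let
$\pi_\chi\colon V\to\Cee_\chi$ be the projection to the highest weight line.
For $v\in V$,
$$\pi_\chi(a\,\pi(v))=\pi_\chi(l\,\pi(v))=\pi_\chi(lv).$$
So the regular map $V_\xi\to V_\tau\to(\Cee_\chi)_\tau$ obtained from
$\varphi_\chi$ is given by $\pi_\chi$ in the frames $e_0l^{-1}$ and $f$. Let
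$\tau_0$ be the $T$-bundle of the $B^-$-reduction of $\xi$ defined by
$e_0l^{-1}$. As before, the generic isomorphism $\tau_0\to\tau$ induces a
regular map $(\Cee_\chi)_{\tau_0}\to(\Cee_\chi)_\tau$ for every dominant
$\chi$. Hence $\tau_0\le\tau$.
\end{proof}

\subsection{From reductions to families}

\begin{proposition}\label{flip}
Let $\cP^-$ be a $P^-$-reduction of $\xi$ and $\cP$ a $P$-reduction of $\xi'$,
and suppose that their Levi bundles are isomorphic.
\begin{enumerate}
\item[\rm(i)] $\xi$ and $\xi'$ are inseparable.
\item[\rm(ii)] If $H^1(C;(\mf g/\mf p^-)_{\cP^-})=0$, then $\xi\spz\xi'$. More
generally, for each parabolic subgroup $Q\supseteq P$, the bundle $\xi'$ is
then a limit of bundles having a $Q$-reduction with the same Levi bundle as
some $Q^-$-reduction of $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover $C$ by two affine open sets, with intersection $C^\circ$. Let $\eta$ be
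an $L$-bundle, and let $a$ be a section over $C^\circ$ of the group scheme
$\eta\times^LG$ of automorphisms of $\eta_G$. Denote by $\eta[a]$ the bundle
obtained by regluing $\eta_G$ with $a$. Torsors under the unipotent groups
$\eta\times^LU$ and $\eta\times^LU^-$ are trivial over affine schemes. So every
$P$-bundle or $P^-$-bundle with Levi bundle $\eta$ arises from a section of the
corresponding one of these groups. The same is true for families with affine
base.

Choose a smooth morphism $S\to\Bun_{P^-}$, with $S$ affine, that takes a point
$s_0$ to $\cP^-$. Present this family as $\eta_s[u_s^-]$, and present $\cP$ as
$\eta_{s_0}[u]$. The exponential identifies $\eta_s\times^LU$ with a vector
bundle on the affine scheme $C^\circ\times S$, so $u$ extends to a family
$u_s$.

Let $M$ be the Levi subgroup of $Q$. Let $v_s$ and $v_s^-$ be the images of
$u_s$ and $u_s^-$ under the projections $U\to U\cap M$ and $U^-\to U^-\cap M$.
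Choose a central cocharacter $\lambda$ of $L$ with positive weights on $\mf u$,
and put
$$\Xi_{s,t}=\eta_s\bigl[u_s^-\cdot\lambda(t)v_s\lambda(t)^{-1}\bigr],\qquad
\Xi'_{s,t}=\eta_s\bigl[\lambda(t)^{-1}v_s^-\lambda(t)\cdot u_s\bigr].$$
Both conjugated factors extend over $t=0$, with value $1$. We obtain a family
of $Q^-$-bundles and a family of $Q$-bundles over $S\times\mathbb A^1$. At
$(s_0,0)$ they induce $\xi$ and $\xi'$ respectively. For $t\ne0$ their Levi
bundles are isomorphic, because the gluing functions of these are conjugate
under the automorphism $\lambda(t)$ of $\eta_s$. Taking $Q=G$ and $s=s_0$
proves (i).

Under the hypothesis of (ii), the composite $S\to\Bun_{P^-}\to\Bun_G$ is smooth
at $s_0$, by (\ref{smooth}). It is the restriction to $t=0$ of the morphism
$$S\times\mathbb A^1\to\Bun_G\times\mathbb A^1,\qquad
(s,t)\mapsto((\Xi_{s,t})_G,t),$$
which is therefore smooth at $(s_0,0)$. So the line $\{\xi\}\times\mathbb A^1$
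lifts, \'etale locally, to a curve through $(s_0,0)$. Along this curve $\Xi$ is
a family of $Q^-$-reductions of the fixed bundle $\xi$, and $\Xi'$ is the
required family. The case $Q=G$ says that $\xi\spz\xi'$.
\end{proof}

\noindent{\bf Proof of Theorem B.}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{link}.
Assume (iii), and let $\cP^-$ be the given reduction of $\xi$. By Serre duality
and the Killing form, $H^1(C;(\mf g/\mf p^-)_{\cP^-})$ is dual to
$H^0(C;\mf u^-_{\cP^-}\otimes K)$. The latter consists of nilpotent Higgs
fields on $\xi$, and so vanishes. By Proposition~\ref{flip}(ii),
$\overline{\{\xi\}}$ contains $\cE_P(\eta)$. By Proposition~\ref{hecke} it then
contains $\cE_P(\eta')$, and in particular $\xi'$. \qed

\medskip
The same argument, with Proposition~\ref{flip}(i), shows that (iii) implies
(ii) for arbitrary $\xi$.

\subsection{Examples}

\begin{corollary}
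Let $G=SL(n)$ and let $E$ be very stable. The closure of $\{E\}$ is the closure
of the set of bundles $A\oplus E/A$, where $A\subseteq E$ is a subbundle.
\end{corollary}

\begin{proof}
Certainly $E\spz A\oplus E/A$. Conversely, let $E\spz E'$ with $E'\not\cong E$.
By Theorem B and Proposition~\ref{hecke}, $E'\in\cE_P(\eta)$, where $P\ne G$
and $\eta$ is the Levi bundle of a $P^-$-reduction of $E$. Apply
Proposition~\ref{flip}(ii) with $Q$ maximal. It shows that $E'$ lies in the
closure of the set of extensions $0\to E/A\to E''\to A\to0$, with $A\subset E$.
These extensions split, since $\operatorname{Ext}^1(A,E/A)$ is dual to the space
$\operatorname{Hom}(E/A,A\otimes K)$ of nilpotent Higgs fields.
\end{proof}

For $SL(2)$, a nonzero map $E\to E'$ is either an isomorphism or has rank one,
and so $E$ is linked to $E'$ exactly when such a map exists. Thus a very stable
$E$ specializes to $E'$ if and only if $\operatorname{Hom}(E,E')\ne0$. Some
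hypothesis on $E$ is needed. The trivial bundle is linked to
$\cO(x)\oplus\cO(-x)$, but cannot specialize to it because $h^0$ would drop.

\section{The strata in the closure of a very stable bundle}

\subsection{Generating an ideal by few brackets}

The constant in Theorem C is independent of $G$ because ideals in a parabolic
subalgebra are generated in a bounded number of steps. We begin with a fact of
a familiar kind about roots (compare \cite{Ce}).

\begin{lemma}\label{three}
Let $\beta\le\gamma$ be positive roots. There are positive roots
$\delta_1,\dots,\delta_m$, with $m\le3$ and with sum $\gamma-\beta$, such that
each $\beta+\delta_1+\dots+\delta_i$ is a root.
\end{lemma}

\begin{proof}
Write $\gamma-\beta=\delta_1+\dots+\delta_m$ as a sum of positive roots with
$m$ minimal. Then $(\delta_i,\delta_j)\ge0$ for all $i,j$. If $m\ge1$, it
follows that $(\gamma-\beta,\delta_1)>0$, so that $\gamma-\delta_1$ or
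$\beta+\delta_1$ is a positive root. By induction on $m$, the $\delta_i$ can be
ordered as required.

If $\mf g$ is simply laced, with all roots of square length $2$, then
$2m\le|\gamma-\beta|^2\le6$. In general, $\mf g$ is obtained by folding a
simply laced algebra $\tilde{\mf g}$, whose positive roots restrict to positive
roots of $\mf g$. Expand the nonzero bracket
$[e_{\delta_m},\dots[e_{\delta_1},e_\beta]\dots]$ in root vectors of
$\tilde{\mf g}$. A nonzero term gives positive roots
$\tilde\beta\le\tilde\gamma$ of $\tilde{\mf g}$ that restrict to $\beta$ and
$\gamma$. Their difference is a sum of at most three positive roots, and so
the same is true of $\gamma-\beta$.
\end{proof}

For $v\in\mf p$, let $A_k(v)$ be the span of the brackets
$[X_1,\dots[X_j,v]\dots]$ with $X_i\in\mf p$ and $1\le j\le k$.

\begin{lemma}\label{five}
For every $v\in\mf p$, the subspace $A_5(v)$ is an ideal of $\mf p$. Only
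finitely many ideals arise in this way.
\end{lemma}

\begin{proof}
We first show that, for $v\in\mf u$, the space $A_4(v)$ is the ideal generated
by $v$. This ideal is spanned by the $P$-conjugates of $v$, and it is the sum of
the root spaces for a set $\Psi$ of positive roots. Replacing $v$ by a general
conjugate, we may assume that its component in each of these root spaces is
nonzero. Let $\Gamma$ be the set of minimal elements of $\Psi$. No two of them
differ by a root. So they have nonpositive inner products with one another
and, being positive roots, are linearly independent. For each $\beta\in\Gamma$
the space $[\mf t,v]$ therefore contains an element
$$a_\beta=e_\beta+\sum_{\beta'\in\Psi-\Gamma}c_{\beta'}e_{\beta'} .$$
Define the depth of $\gamma\in\Psi$ to be the largest value of
$\hgt(\gamma-\beta)$ for $\beta\in\Gamma$ with $\beta\le\gamma$, and choose
$\beta$ attaining it. Bracket $a_\beta$ with the at most three root vectors
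given by Lemma~\ref{three}. The result lies in $A_4(v)$. It is a nonzero
multiple of $e_\gamma$ plus a combination of root vectors for roots
$\beta'+\gamma-\beta\in\Psi$. These roots have greater depth than $\gamma$,
because $\beta'$ is not minimal. By descending induction on the depth,
$e_\gamma\in A_4(v)$ for all $\gamma\in\Psi$.

Now let $v=v_0+v_+$, with $v_0\in\mf l$ and $v_+\in\mf u$. Let $\mf z$ be the
center of $\mf l$, and let $\mf j\subseteq\mf u$ be the ideal of $\mf p$
generated by $[\mf z+\mf u,v]$. Only finitely many ideals of $\mf p$ lie in
$\mf u$, so a general element of $[\mf z+\mf u,v]$ generates $\mf j$. By the
first step, $\mf j\subseteq A_5(v)$.

Some element of $\mf z$ acts invertibly on $\mf u$, so $v_+\in\mf j$. Hence
$v_0$ acts trivially on $\mf u/\mf j$. Let $\mf l'$ be the sum of the simple
factors of $\mf l$ in which $v_0$ has a nonzero component. The annihilator of
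$\mf u/\mf j$ in $\mf l$ is an ideal containing $v_0$, so it contains $\mf l'$.
Thus $\mf l'+\mf j$ is an ideal of $\mf p$. It contains $[\mf p,v]$, and hence
$A_5(v)$. There are finitely many ideals of this form.

To prove that $A_5(v)=\mf l'+\mf j$, it remains to check that a simple Lie
algebra $\mf s$ is spanned by the brackets of length one, two and three applied
to any nonzero $y\in\mf s$. The $y$ for which this fails form, with $0$, a
closed invariant cone. So it is enough to treat a highest root vector $y$. Then
$[\mf s,y]$ contains the corresponding coroot $h$. Put $\mf m=[\mf s,h]$, the
sum of the eigenspaces of $h$ with nonzero eigenvalue. Then
$\mf m+[\mf m,\mf m]$ is a nonzero ideal, and so equals $\mf s$.
\end{proof}

\subsection{A vanishing theorem}

The following is the usual Petri argument.

\begin{lemma}\label{petri}
Let $V$ be a representation of a connected group $H$ and let $\cL$ be a line
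bundle. Suppose that $h^0(C;V_{\cP'}\otimes\cL)$ is constant for $\cP'$ near
$\cP$ in $\Bun_H$. Let $s\in H^0(C;V_\cP\otimes\cL)$, let $y\in C$, and let $X$
lie in the fiber of $\mf h_\cP$ at $y$.
\begin{enumerate}
\item[\rm(i)] Some section of $V_\cP\otimes\cL(y)$ has polar part $Xs(y)/z$.
\item[\rm(ii)] $\langle Xs(y),\psi(y)\rangle=0$ for all
$\psi\in H^0(C;V^*_\cP\otimes\cL^{-1}\otimes K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Bun_H$ is smooth and $h^0$ is locally constant, $s$ extends to every
first order deformation of $\cP$. So its cup product with every class in
$H^1(C;\mf h_\cP)$ is zero. Take the class defined by the polar part $X/z$ at
$y$. The product is the class in $H^1(C;V_\cP\otimes\cL)$ defined by
$Xs(y)/z$, and its vanishing is (i). The residue theorem then gives (ii).
\end{proof}

From now on $g\ge2$, and $P$ is the parabolic subgroup attached to $\mu$. The
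Chevalley involution interchanges the ideals of $\mf p$ and of $\mf p^-$, and
changes the sign of $\mu$. Hence, for $\cP\in\Bun_{P^-}^\mu$,
\begin{equation}\label{slope}
\max_{\mf n}\frac{\deg\mf n_\cP}{\dim\mf n}=-\sigma(\mu),
\end{equation}
where $\mf n$ runs over the nonzero ideals of $\mf p^-$.

\begin{theorem}\label{vanish}
If $\sigma(\mu)\ge g+3$, then $H^0(C;\mf p^-_\cP\otimes K)=0$ for a general
$\cP\in\Bun_{P^-}^\mu$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{five} to $\mf p^-$. For each of the finitely many ideals
$\mf a$ of the form $A_5(v)$, put
$$\mf n(\mf a)=\{v\in\mf p^-:[\mf p^-,v]\subseteq\mf a\}.$$
This is an ideal containing $\mf a$, and $P^-$ acts trivially on
$\mf n(\mf a)/\mf a$. Let $\Omega\subseteq\Bun_{P^-}^\mu\times C$ be the dense
open set of pairs $(\cP,p)$ at which all of the numbers
$h^0(C;\mf n(\mf a)_\cP\otimes K(jp))$, $0\le j\le4$, take their minimum values.
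Let $\cP$ lie in the image of $\Omega$. Then $(\cP,p)\in\Omega$ for all but
finitely many $p$.

Suppose that $\phi$ is a nonzero section of $\mf p^-_\cP\otimes K$. Ideals are
stable under $P^-$, so $A_5(\phi(p))$ is a well-defined ideal of $\mf p^-$ for
each $p\in C$. Some ideal $\mf a$ occurs for infinitely many $p$. Set
$\mf n=\mf n(\mf a)$. Then $\phi$ lies in the subbundle $\mf n_\cP\otimes K$ at
infinitely many points, and hence everywhere. Fix $p$ with $(\cP,p)\in\Omega$
and $A_5(\phi(p))=\mf a$.

Let $\mathcal S\subseteq\mf n_\cP$ be the subbundle generically spanned by the
sections of $\mf n_\cP\otimes K(4p)$. For $j\le4$, the coefficient of $z^{-j}$
in any section of $\mf n_\cP\otimes K(jp)$ lies in the fiber $\mathcal S_p$.
Start from $\phi$ and apply Lemma~\ref{petri}(i) at $p$, successively with
$\cL=K$, $K(p)$, $K(2p)$ and $K(3p)$. We find that
$$\mathcal S_p\supseteq\Cee\,\phi(p)+A_4(\phi(p)).$$
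The bracket $\mf p^-_\cP\otimes\mathcal S\to\mf a_\cP$ is therefore surjective
at $p$, and so at a general point of $C$.

Now let $\psi\in H^0(C;\mf n^*_\cP(-4p))$. Apply Lemma~\ref{petri}(ii) with
$\cL=K(4p)$ at a general point $y$. It shows that $\psi$ annihilates
$\mf a_\cP$. Thus $\psi$ is a section of $(\mf n/\mf a)^*\otimes\cO(-4p)$, and
so $\psi=0$. By Serre duality, $H^1(C;\mf n_\cP\otimes K(4p))=0$. Since
$\phi\ne0$, Riemann--Roch gives
$$0<h^0(C;\mf n_\cP\otimes K(4p))=\deg\mf n_\cP+(g+3)\dim\mf n .$$
By (\ref{slope}), this contradicts $\sigma(\mu)\ge g+3$.
\end{proof}

\subsection{Proof of Theorem C}

Statement (a) says that the morphism
$$q\colon\Bun_{P^-}^\mu\to\Bun_G^c\times\Bun_L^\mu$$
is dominant. In characteristic zero this holds if and only if $q$ is smooth at
some point. Give $\mf g\oplus\mf l$ the Killing form of $\mf g$ on the first
summand and minus its restriction on the second. Then $\mf p^-$ embeds as a
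Lagrangian subspace, so that $(\mf g\oplus\mf l)/\mf p^-\cong(\mf p^-)^*$. By
(\ref{smooth}) and Serre duality, $q$ is smooth at $\cP$ if and only if
$H^0(C;\mf p^-_\cP\otimes K)=0$.

If $\sigma(\mu)\ge g+3$, then (a) follows from Theorem~\ref{vanish}. If
$\sigma(\mu)<g-1$, then by (\ref{slope}) some ideal $\mf n$ has
$\deg\mf n_\cP+(g-1)\dim\mf n>0$. In that case $\mf n_\cP\otimes K$ has a
nonzero section for every $\cP$, and (a) is false.

Next we show that (a) implies (b). The map $\Bun_P^\mu\to\Bun_L^\mu$ is open.
So (a) gives a dense set of pairs $(\xi,\cP)\in\Bun_G^c\times\Bun_P^\mu$ for
which $\xi$ has a $P^-$-reduction with the same Levi bundle as $\cP$. For these
pairs $\xi$ and $\cP_G$ are inseparable, by Proposition~\ref{flip}(i).
Inseparability is a closed condition, so it holds for all pairs. Theorem B now
gives (b).

It remains to show that (b) implies $\sigma(\mu)\ge g-1$ in the two stated
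cases.

Suppose that $P=B$. We show that (b) implies (a). For $\nu\in W\mu$, let
$Y_\nu$ be the closure of the image of $\Bun_{B^-}^\nu$ in
$\Bun_G^c\times\Bun_T^\nu$, where the superscript $\nu$ denotes the degree.
Very stable bundles are dense, so (b) implies that $\xi$ and $\tau_G$ are
inseparable for all $(\xi,\tau)\in\Bun_G^c\times\Bun_T^\mu$. By
Propositions~\ref{link}(ii) and~\ref{hecke}, for each such pair there is a $w$
with $\xi\in\cE_{B^-}(w\tau)$, and so $(\xi,w\tau)\in Y_{w\mu}$. By
irreducibility, some $Y_{w\mu}$ is all of $\Bun_G^c\times\Bun_T^{w\mu}$. Now
$\mu-w\mu$ is a sum of simple coroots. By Proposition~\ref{hecke}, the
isomorphism $(\xi,\tau)\mapsto(\xi,\tau((\mu-w\mu)x))$ carries $Y_{w\mu}$ into
$Y_\mu$. Hence $q$ is dominant.

Suppose finally that $G$ is simple and $P$ is maximal. As in
Remark~\ref{sharp}, (b) implies $\dim\cC_\mu\le0$, that is,
$\tr(\mu\,|\,\mf p)\ge(g-1)\dim\mf p$. So it suffices to see that the minimum
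defining $\sigma(\mu)$ is attained at $\mf n=\mf p$. Grade
$\mf p=\bigoplus_{k\ge0}\mf g_k$ by the coefficient of the simple root outside
$L$, so that $\mu$ acts on $\mf g_k$ by a fixed positive multiple of $k$. For
$k\ge1$ the nonzero $\mf g_k$ are irreducible under $L$ \cite{ABS}, and
$[\mf g_1,\mf g_k]=\mf g_{k+1}$. Moreover $\mf l$ acts faithfully on $\mf g_1$,
since $\mf g$ is simple. A nonzero ideal thus either contains $\mf u$ or has
the form $\bigoplus_{k\ge j}\mf g_k$. In both cases the eigenvalues of $\mu$ on
it are obtained from those on $\mf p$ by discarding some of the smallest, which
cannot lower their average. \qed

\subsection{An example}

Let $G=SL(n)$ and $n=a+b$. Let $(A,A')$ be a general pair of vector bundles of
ranks $a,b$ and degrees $-d,d$, where $d>0$, with $\det A\otimes\det A'$
trivial. For the type $\mu$ of $A'\oplus A$, the last paragraph gives
$$\sigma(\mu)=\frac{nd}{n^2-ab-1}.$$
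If this number is at least $g+3$, then a general bundle $E$ of rank $n$ with
trivial determinant fits into an exact sequence
$$0\to A\to E\to A'\to0$$
with these prescribed ends, and every very stable bundle specializes to every
bundle of type $\mu$. If it is less than $g-1$, then both assertions fail.

\begin{thebibliography}{99}

\bibitem{AB}
M. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces},
Phil. Trans. Roy. Soc. London A \textbf{308} (1983), 523--615.

\bibitem{ABS}
H. Azad, M. Barry and G. Seitz, \emph{On the structure of parabolic subgroups},
Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem{Be}
A. Beauville, \emph{Limits of the trivial bundle on a curve},
\'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Article 9.

\bibitem{BL}
A. Beauville and Y. Laszlo, \emph{Un lemme de descente},
C. R. Acad. Sci. Paris S\'er. I \textbf{320} (1995), 335--340.

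\bibitem{BG}
A. Braverman and D. Gaitsgory, \emph{Geometric Eisenstein series},
Invent. Math. \textbf{150} (2002), 287--384.

\bibitem{Ce}
P. Cellini, \emph{Triangulations of root polytopes}, arXiv:1612.06143.

\bibitem{DG}
V. Drinfeld and D. Gaitsgory, \emph{Geometric constant term functor(s)},
Selecta Math. \textbf{22} (2016), 1881--1951.

\bibitem{FM}
R. Friedman and J. W. Morgan, \emph{On the converse to a theorem of Atiyah and
Bott}, J. Algebraic Geom. \textbf{11} (2002), 257--292; arXiv:math/0006086.

\bibitem{FMII}
R. Friedman and J. W. Morgan, \emph{Holomorphic principal bundles over elliptic
curves II: The parabolic construction}, J. Differential Geom. \textbf{56}
(2000), 301--379.

\bibitem{Gi}
V. Ginzburg, \emph{The global nilpotent variety is Lagrangian},
Duke Math. J. \textbf{109} (2001), 511--519.

\bibitem{Ho}
Y. I. Holla, \emph{Parabolic reductions of principal bundles},
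arXiv:math/0204219.

\bibitem{La}
G. Laumon, \emph{Un analogue global du c\^one nilpotent},
Duke Math. J. \textbf{57} (1988), 647--671.

\bibitem{Na}
M. Nagata, \emph{On self-intersection number of a section on a ruled surface},
Nagoya Math. J. \textbf{37} (1970), 191--196.

\bibitem{Ra}
A. Ramanathan, \emph{Deformations of principal bundles on the projective line},
Invent. Math. \textbf{71} (1983), 165--191.

\bibitem{RT}
B. Russo and M. Teixidor i Bigas, \emph{On a conjecture of Lange},
J. Algebraic Geom. \textbf{8} (1999), 483--496.

\bibitem{Sch1}
S. Schieder, \emph{The Harder--Narasimhan stratification of the moduli stack of
$G$-bundles via Drinfeld's compactifications}, Selecta Math. \textbf{21}
(2015), 763--831; arXiv:1212.6814.

\bibitem{Sch2}
S. Schieder, \emph{Geometric Bernstein asymptotics and the
Drinfeld--Lafforgue--Vinberg degeneration for arbitrary reductive groups},
arXiv:1607.00586.

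\bibitem{Wa}
J. Wang, \emph{On the reductive monoid associated to a parabolic subgroup},
arXiv:1602.07233.

\bibitem{Zh}
X. Zhang, \emph{S-equivalence for algebraic stacks}, arXiv:2411.04053.

\end{thebibliography}

\end{document}
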